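\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem*{theor}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\PO}{\operatorname{PO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\BR}{{\bf R}}
\newcommand{\BC}{{\bf C}}
\newcommand{\BK}{{\bf K}}
\newcommand{\BT}{{\bf T}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\liem}{{\mathfrak m}}
\newcommand{\lier}{{\mathfrak r}}
\newcommand{\lies}{{\mathfrak s}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\title[Normal forms for analytic conformal fields]{Normal forms for analytic conformal vector fields: an algebraic proof}
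\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frances and Melnick proved that a conformal vector field on a real-analytic Lorentzian manifold is analytically linearizable near each of its zeros unless the manifold is conformally flat, and that it is always locally conjugate to a M\"obius field. We give a short proof, based on an $\mathfrak{sl}_2$ computation with the derivatives of the curvature at the zero. It works in every signature. For smooth metrics, it shows that the conformal curvature vanishes to infinite order at a non-linearizable zero.
\end{abstract}

\maketitle

\section{Introduction}

A vector field $X$ on a pseudo-Riemannian manifold $(M,g)$ is \emph{conformal} if ${\mathcal L}_Xg$ is the product of $g$ by a function. We are concerned with the form of such a field near a zero, a problem studied among others in \cite{aleks}, \cite{capocci}, \cite{derdzinski}, \cite{frances-local} and \cite{fm}. All manifolds are connected, of dimension $n\geq 3$.

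The basic examples live on the Einstein universe $\Ein^{p,q}$, the space of isotropic lines of $\BR^{p+1,q+1}$. Each one-parameter subgroup of $\PO(p+1,q+1)$ fixing a point $o$ of this space is the flow of a conformal field vanishing at $o$, called a \emph{M\"obius field}. If $X$ is a conformal field on a manifold of signature $(p,q)$ and $X(x_0)=0$, the normal Cartan connection singles out a M\"obius field $X_h$, the \emph{holonomy field} of $X$ at $x_0$. The following question is asked in \cite{frances-local} and \cite{fm}.

\begin{question}\label{quest}
Is the germ of $X$ at $x_0$ always conjugate to the germ of $X_h$ at $o$?
\end{question}

The answer is yes for Riemannian metrics \cite[Theorem 1.2]{frances-local}. For Lorentzian metrics, the main result is due to Frances and Melnick.

\begin{theor}[{\cite[Th\'eor\`eme 1.2]{fm}}]
Let $X$ be an analytic conformal vector field, vanishing at $x_0$, on a real-analytic Lorentzian manifold $(M,g)$. Then $X$ is analytically linearizable near $x_0$, or $(M,g)$ is conformally flat. In either case $X$ is analytically conjugate to $X_h$ near $x_0$.
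\end{theor}

This theorem is an ingredient of later work on the Lorentzian Lichnerowicz conjecture \cite{fm-3d}, \cite{dfmpz}. Its proof in \cite{fm} uses Gromov's Frobenius theorem \cite{gromov} to reduce to four types of unipotent holonomy. For each type, the dynamics is computed in the model and transferred to $M$ through the completeness results of \cite{frances-local} and the degeneration theory of \cite{frances-degen}. Flatness is then deduced from the rates of contraction.

Shorter arguments are known when the flow has trivial differential at $x_0$. \v Cap and Melnick \cite{cm1}, \cite{cm2}, and then Melnick and Neusser \cite{mn}, treated this case for large classes of parabolic geometries, using $\mathfrak{sl}_2$-triples to control the curvature along special curves. Kruglikov and The \cite{kt} obtained flatness in the analytic case by combining such triples with iterated derivatives of the harmonic curvature at the fixed point. Their work is the closest precedent for our method. These papers do not cover flows with a nontrivial unipotent differential, which are the hardest part of \cite{fm}.

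\subsection{Statement of results}

We give a proof of the Frances--Melnick theorem that involves no dynamics and no Frobenius theorem. The Lorentzian hypothesis plays no role in it, so Question \ref{quest} has a positive answer for all analytic metrics.

\begin{theorem}\label{thm.analytic}
Let $(M,g)$ be a real-analytic pseudo-Riemannian manifold of dimension $n\geq 3$, of any signature. Let $X$ be an analytic conformal vector field on $M$ vanishing at $x_0$. Then at least one of the following holds:
\begin{enumerate}
\item $X$ is analytically linearizable near $x_0$;
\item $(M,g)$ is conformally flat.
\end{enumerate}
In either case $X$ is analytically conjugate, near $x_0$, to its holonomy field $X_h$.
\end{theorem}

This also contains \cite[Th\'eor\`eme 1.3]{fm}, where the signature is arbitrary but the differential of the flow at $x_0$ is assumed semisimple. Without that assumption, the statement appears to be new for $p,q\geq 2$. The main step does not require analyticity.

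\begin{theorem}\label{thm.smooth}
Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n\geq3$, and let $X$ be a conformal vector field vanishing at $x_0$. Then at least one of the following holds:
\begin{enumerate}
\item near $x_0$, the field $X$ is smoothly linearizable and conjugate to $X_h$;
\item the curvature of the normal Cartan connection vanishes to infinite order at $x_0$.
\end{enumerate}
\end{theorem}

For smooth metrics and flows with bounded differential at $x_0$, \cite[Th\'eor\`eme 1.4]{fm} gives a different conclusion in the non-linearizable case, namely a conformally flat open set with $x_0$ in its closure. We neither use nor reprove that result.

\subsection{Summary of the article}

The components of the Cartan curvature and all their derivatives span a space $\cF$ of $X$-invariant functions on the Cartan bundle. Because of the curvature, the M\"obius algebra need not act on $\cF$. But an $\mathfrak{sl}_2$-triple with two members in the isotropy algebra does act. For the triples we use, $\cF$ has no positive weight, whereas the invariance under $X$ ties the value of a function of weight $-m$ to that of a function of weight $m$. This forces the values to vanish.

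Section \ref{sec.background} recalls the Cartan connection, which is the only tool we need beyond linear algebra and Engel's theorem. The argument just outlined is in Section \ref{sec.holonomy}; its new point is that it tolerates a nilpotent perturbation of the holonomy (Proposition \ref{prop.criterion}). Section \ref{sec.smooth} constructs the triples and proves Theorem \ref{thm.smooth}. Theorem \ref{thm.analytic} is deduced in Section \ref{sec.analytic}.

\section{Geometric background}\label{sec.background}

\subsection{The model space}

Let $V=\BR^{p+1,q+1}$, with $p+q=n$ and scalar product $\langle\ ,\ \rangle$, and let $G=\PO(p+1,q+1)$. Fix an isotropic vector $e_0\neq0$. If $P$ is the stabilizer of $o=[e_0]$, then $\Ein^{p,q}=G/P$. The Lie algebra $\lieg$ of $G$ consists of the skew endomorphisms of $V$, and the Lie algebra $\liep$ of $P$ of those preserving $\BR e_0$. We identify $\lieg$ with $\Lambda^2V$, so that for $C\in\lieg$,
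\[
(x\wedge y)v=\langle y,v\rangle x-\langle x,v\rangle y,
\qquad
[C,x\wedge y]=Cx\wedge y+x\wedge Cy .
\]
Every $C\in\lieg$ satisfies $\im C=(\ker C)^\perp$, and $C$ vanishes on a subspace $L$ if and only if $C\in\Lambda^2L^\perp$. For a vector $f$ with $\langle e_0,f\rangle=1$, put $V_f=\{e_0,f\}^\perp$ and $\liem_f=f\wedge V_f$. Then
\begin{equation}\label{eq.splitting}
\lieg=\liem_f\oplus\liep,
\qquad
\liep=\BR(e_0\wedge f)\oplus\Lambda^2V_f\oplus(e_0\wedge V_f).
\end{equation}

Recall that the semisimple (over $\BC$) and nilpotent parts of an endomorphism are polynomials in it without constant term \cite[4.2]{humphreys}. Both parts of an element of $\liep$ lie in $\liep$. They act as its semisimple and nilpotent parts on every $\liep$-module obtained from $V$ by duals, tensor products, submodules and quotients.

\subsection{Conformal structures and Cartan geometries}

The following classical theorem can be found in \cite[Chapter 7]{sharpe} and \cite[Sections 1.5 and 1.6]{cap-slovak}.

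\begin{theorem}[\'E. Cartan]
A conformal structure of signature $(p,q)$ on $M$ canonically determines a principal $P$-bundle $\pi:B\to M$ and a $\lieg$-valued $1$-form $\omega$ on $B$, both analytic if the structure is, with the following properties.
\begin{enumerate}
\item Each $\omega_b:T_bB\to\lieg$ is an isomorphism. The form $\omega$ reproduces the generators of the right $P$-action, and the action of $h\in P$ pulls it back to $(\Ad h^{-1})\circ\omega$.
\item The curvature $d\omega+\frac12[\omega,\omega]$ is horizontal and $\liep$-valued. Read through $\omega$, it is a $P$-equivariant function
\[
\kappa:B\longrightarrow\BK=\Lambda^2(\lieg/\liep)^*\otimes\liep .
\]
If $\kappa\equiv0$, then $M$ is conformally flat and $(B,\omega)$ is locally isomorphic to $G$ with its Maurer--Cartan form $\omega_G$.
\item Each conformal vector field $X$ lifts to a $P$-invariant vector field on $B$, also written $X$, with ${\mathcal L}_X\omega=0$.
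\end{enumerate}
\end{theorem}

\subsection{The exponential map}

For $Z\in\lieg$, let $\hat Z$ be the vector field on $B$ with $\omega(\hat Z)\equiv Z$. For small $Z$, let $\exp(b,Z)$ be the image of $b$ under the time-one flow of $\hat Z$. Property (1) gives
\begin{equation}\label{eq.bracket}
[\hat C,\hat Z]=\widehat{[C,Z]}\qquad(C\in\liep,\ Z\in\lieg),
\end{equation}
as well as $\exp(bh,Z)=\exp(b,(\Ad h)Z)\,h$ for $h\in P$. By property (3), a conformal field $X$ commutes with every $\hat Z$ and satisfies $X\kappa=0$.

\section{Holonomy}\label{sec.holonomy}

From now on $X$ is a conformal field vanishing at $x_0$, with local flow $\phi_X^t$, and $b_0\in B$ is a point above $x_0$.

\subsection{The holonomy field and linearization}

The lift of $X$ is vertical at $b_0$, so $A=\omega_{b_0}(X)$ belongs to $\liep$. With $h^t=e^{tA}$, we have $\phi_X^t(b_0)=b_0h^t$, and therefore
\begin{equation}\label{eq.flow}
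\phi_X^t(\exp(b_0,Z))=\exp(b_0h^t,Z)=\exp(b_0,(\Ad h^t)Z)\,h^t
\end{equation}
for small $t$ and $Z$. The \emph{holonomy field} $X_h$ is the generator of the flow $h^t$ on $\Ein^{p,q}$. Let $A=S+N$ be the Jordan decomposition, with $N$ nilpotent.

The next lemma is a form of Frances's linearization criterion \cite[Proposition 4.2]{frances-local}.

\begin{lemma}\label{lem.linear}
If $e_0\notin\im N$, then $X$ near $x_0$ and $X_h$ near $o$ are conjugate to the same linear vector field. The conjugacies are analytic if $g$ is.
\end{lemma}

\begin{proof}
The hypothesis says that $\ker N\cap e_0^\perp$ is a hyperplane of $\ker N$. The semisimple map $S$ preserves both spaces, so it preserves a complementary line in $\ker N$. Thus $A$ has an eigenvector $f$ with $\langle e_0,f\rangle=1$, and $\Ad h^t$ preserves $\liem_f$. By (\ref{eq.splitting}), the maps $Z\mapsto\pi(\exp(b_0,Z))$ and $Z\mapsto e^Z\cdot o$ are local diffeomorphisms at $0\in\liem_f$. The first conjugates $\Ad h^t$ to $\phi_X^t$, by (\ref{eq.flow}), and the second conjugates it to $h^t$.
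\end{proof}

\subsection{Derivatives of the curvature}

For $\lambda\in\BK^*$, write $\kappa_\lambda=\lambda\circ\kappa$. Let $\cF$ be the vector space spanned by the functions
\[
\hat Z_1\cdots\hat Z_k\,\kappa_\lambda\qquad(k\geq0,\ Z_i\in\lieg,\ \lambda\in\BK^*).
\]
The equivariance of $\kappa$ gives $\hat C\kappa_\lambda=\kappa_{C\cdot\lambda}$ for $C\in\liep$. Together with (\ref{eq.bracket}), this shows that the maps
\begin{equation}\label{eq.tensors}
\BT_k=\lieg^{\otimes k}\otimes\BK^*\longrightarrow\cF,\qquad
Z_1\otimes\cdots\otimes Z_k\otimes\lambda\longmapsto\hat Z_1\cdots\hat Z_k\,\kappa_\lambda
\end{equation}
are $\liep$-equivariant. Working with the relations (\ref{eq.bracket}) alone is the idea behind the semiholonomic Verma modules of Eastwood and Slov\'ak \cite{es}. We also set
\[
\lies=\{Z\in\lieg\ :\ (\hat ZF)(b_0)=0\text{ for all }F\in\cF\}.
\]
In the terminology of \cite{melnick}, this is the space of Killing generators at $b_0$. We need only two elementary facts about it.

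\begin{lemma}\label{lem.s}
We have $N\in\lies$ and $[\lies\cap\liep,\lies]\subset\lies$.
\end{lemma}

\begin{proof}
Since $X$ commutes with the fields $\hat Z$ and annihilates $\kappa$, it annihilates $\cF$. At $b_0$ it equals $\hat A$, so $A\in\lies$. On each $\BT_k$, the action of $N$ is a polynomial without constant term in the action of $A$. Hence $\hat N\cF\subset\hat A\cF$, and $N\in\lies$. If $C\in\lies\cap\liep$ and $Z\in\lies$, then $\widehat{[C,Z]}F=\hat C(\hat ZF)-\hat Z(\hat CF)$ vanishes at $b_0$ for all $F\in\cF$.
\end{proof}

Let $0\leq\beta\leq\alpha$ be integers. We say that $H\in\liep$ has \emph{type} $(\alpha,\beta)$ if there is an isotropic $f$ with $\langle e_0,f\rangle=1$ such that $He_0=\alpha e_0$, $Hf=-\alpha f$, and $H$ is diagonalizable on $V_f$ with eigenvalues $\beta,0,\ldots,0,-\beta$, listed with multiplicity. Only the types $(2,0)$ and $(1,1)$ will occur. They come from the triples used for translations in \cite{cm2}, where a similar count of eigenvalues is made for the Weyl tensor.

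\begin{lemma}\label{lem.weights}
If $H$ has type $(\alpha,\beta)$, then $\hat H$ is diagonalizable on $\cF$, and its eigenvalues are integers at most $2(\beta-\alpha)\leq 0$.
\end{lemma}

\begin{proof}
Let $\cF_k$ be the span of the functions $\hat Z_1\cdots\hat Z_i\,\kappa_\lambda$ with $i\leq k$ and $Z_1,\ldots,Z_i\in\liem_f$. It is stable under $\hat C$ for every $C\in\liep$. This follows by induction on $k$ from $\hat C\hat ZF=\hat Z\hat CF+\widehat{[C,Z]}F$, on splitting $[C,Z]$ along $\liem_f\oplus\liep$. The union of the $\cF_k$ is thus stable under all of $\lieg$, so it equals $\cF$. By (\ref{eq.tensors}), it remains to bound the eigenvalues of $H$ on $\liem_f^{\otimes k}\otimes\BK^*$, where it acts diagonalizably with integer eigenvalues.

On $\liem_f\cong\lieg/\liep$ they are $\beta-\alpha,-\alpha,\ldots,-\alpha,-\beta-\alpha$. These are all $\leq0$, and those on $\Lambda^2(\lieg/\liep)$ are at most $\beta-2\alpha$. By (\ref{eq.splitting}), the eigenvalues on $\liep$ are at least $-\beta$. Those on $\BK^*=\Lambda^2(\lieg/\liep)\otimes\liep^*$ are therefore at most $2(\beta-\alpha)$.
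\end{proof}

Once $H$ is fixed, we say that $F\in\cF$ has \emph{weight} $m$ if $\hat HF=mF$. By (\ref{eq.bracket}), if $[H,Z]=iZ$ then $\hat Z$ adds $i$ to the weight.

\subsection{A vanishing criterion}

An \emph{$\mathfrak{sl}_2$-triple} $(T,H,Y)$ in $\lieg$ is one satisfying $[H,T]=2T$, $[H,Y]=-2Y$ and $[T,Y]=H$.

\begin{proposition}\label{prop.criterion}
Let $(T,H,Y)$ be an $\mathfrak{sl}_2$-triple with $T\in\liep$ and $H$ of type $(\alpha,\beta)$. Let $\lier\subset\liep$ be a subalgebra consisting of nilpotent endomorphisms of $V$. Assume that
\begin{itemize}
\item $T$, $H$ and $Y$ normalize $\lier$;
\item the eigenvalues of $\ad H$ on $\lier$ are at most $1$;
\item $T+R\in\lies$ for some $R\in\lier$.
\end{itemize}
Then every $F\in\cF$ of negative weight vanishes at $b_0$, and $T\in\lies$.
\end{proposition}

\begin{proof}
Each of the three brackets of the triple has an entry in $\liep$. By (\ref{eq.bracket}), the operators $\hat T,\hat H,\hat Y$ therefore satisfy the same relations, and so the standard identity
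\begin{equation}\label{eq.sl2}
\hat T\hat Y^k=\hat Y^k\hat T+k\,\hat Y^{k-1}(\hat H-k+1)\qquad(k\geq1).
\end{equation}

Let $\cN_j$ be the space of $F\in\cF$ annihilated by all products $\hat R_1\cdots\hat R_j$ with $R_i\in\lier$. Thus $\cN_0=0$, and $\lier$ maps $\cN_j$ into $\cN_{j-1}$. Engel's theorem, applied to each $\BT_k$, gives $\cF=\bigcup_j\cN_j$. As the triple normalizes $\lier\subset\liep$, formula (\ref{eq.bracket}) shows that each $\cN_j$ is stable under $\hat T$ and $\hat Y$.

We prove by induction on $j$ that the elements of $\cN_j$ of negative weight vanish at $b_0$. Suppose this holds for $j-1$. If $F'\in\cN_j$ has weight $\leq-2$, then decomposing $R$ under $\ad H$ expresses $\hat RF'$ as a sum of elements of $\cN_{j-1}$ of negative weight. Since $T+R\in\lies$, we obtain
\begin{equation}\label{eq.T}
(\hat TF')(b_0)=-(\hat RF')(b_0)=0 .
\end{equation}
Now let $F\in\cN_j$ have weight $-m<0$, and put $c_k=(\hat Y^k\hat T^kF)(b_0)$. The function $F'=\hat Y^k\hat T^{k-1}F$ lies in $\cN_j$ and has weight $-m-2$. Apply (\ref{eq.sl2}) to $\hat T^{k-1}F$, which has weight $2k-2-m$, and evaluate at $b_0$. By (\ref{eq.T}), the result is
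\[
c_k=k(m+1-k)\,c_{k-1}\qquad(k\geq 1).
\]
Hence $c_m=(m!)^2F(b_0)$. But $\hat T^mF$ has weight $m>0$, so it is zero by Lemma \ref{lem.weights}. Therefore $F(b_0)=0$, which completes the induction.

We now know (\ref{eq.T}) for every $F'\in\cF$ of weight $\leq-2$. If $F'$ has weight $\geq-1$, then $\hat TF'$ has positive weight and is zero. So $T\in\lies$.
\end{proof}

\section{Proof of Theorem \ref{thm.smooth}}\label{sec.smooth}

If $e_0\notin\im N$, Lemma \ref{lem.linear} gives the first alternative. Otherwise, by Lemma \ref{lem.s}, the following proposition applies.

\begin{proposition}\label{prop.vanishing}
Let $N$ be any nilpotent element of $\lies\cap\liep$ with $e_0\in\im N$. Then every $F\in\cF$ vanishes at $b_0$.
\end{proposition}

This gives the second alternative, since $(\hat Z^k\kappa)(b_0)$ is the $k$-th derivative of $t\mapsto\kappa(\exp(b_0,tZ))$ at $t=0$. The rest of the section proves the proposition.

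\subsection{Reduction to two cases}

As $N$ is nilpotent and preserves $\BR e_0$, we have $Ne_0=0$. The solutions of $Nw=e_0$ form an affine space with direction $\ker N$, and they satisfy $\langle e_0,w\rangle=\langle Nw,w\rangle=0$. Suppose that the quadratic polynomial $\langle w,w\rangle$ has no zero on this affine space. Then it has constant sign, so it attains an extremum, and at that point $w\in(\ker N)^\perp=\im N$. We can therefore choose $w$ with $Nw=e_0$ such that either
\begin{enumerate}
\item[(I)] $w$ is spacelike or timelike, and $w\in\im N$; or
\item[(II)] $w$ is lightlike.
\end{enumerate}

\subsection{Vanishing of the curvature in the spacelike or timelike case}

Write $w=Nv$ and $c=\langle w,w\rangle\neq0$. Then $\langle v,w\rangle=0$ and $\langle e_0,v\rangle=\langle Nw,v\rangle=-c$. So $e_0$ and $v$ span a hyperbolic plane orthogonal to $w$. Let $f$ be the isotropic vector of this plane with $\langle e_0,f\rangle=1$, and set
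\[
T=c^{-1}\,e_0\wedge w,\qquad H=2\,e_0\wedge f,\qquad Y=2\,w\wedge f .
\]
Then $H$ has type $(2,0)$ and $Hw=0$. From $Tw=e_0$ and $Tf=-c^{-1}w$ we get $[T,Y]=H$, so $(T,H,Y)$ is an $\mathfrak{sl}_2$-triple.

The space $V_1$ spanned by $e_0,w,v$ is nondegenerate and $N$-invariant, and the triple lies in $\Lambda^2V_1$. Both $T$ and $N$ act on $V_1$ by $v\mapsto w\mapsto e_0\mapsto0$. Hence $R=N-T$ is zero on $V_1$ and equal to $N$ on $V_1^\perp$. It is thus a nilpotent element of $\liep$ commuting with the triple, and Proposition \ref{prop.criterion} applies with $\lier=\BR R$. By Lemma \ref{lem.weights} all weights of $\cF$ are at most $-4$, so every $F\in\cF$ vanishes at $b_0$.

\subsection{Vanishing of the curvature in the lightlike case}

Here $e_0$ and $w$ span a totally isotropic plane $\Pi$. Choose $f$ and $w'$ spanning a totally isotropic plane, with
\[
\langle e_0,f\rangle=\langle w,w'\rangle=1,\qquad\langle e_0,w'\rangle=\langle w,f\rangle=0 .
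\]
The orthogonal complement $V_0$ of these four vectors is nondegenerate, of dimension $n-2\geq1$, and $\Pi^\perp=\Pi\oplus V_0$. Set
\[
T=e_0\wedge w',\qquad H=e_0\wedge f+w'\wedge w,\qquad Y=w\wedge f .
\]
The element $H$ acts by $1$ on $e_0$ and $w'$, by $-1$ on $f$ and $w$, and by $0$ on $V_0$, so it has type $(1,1)$. From $Tw=e_0$ and $Tf=-w'$ we get $[T,Y]=H$. Thus $(T,H,Y)$ is an $\mathfrak{sl}_2$-triple. Its members preserve $\Pi$ and vanish on $V_0$.

Since $R=N-T$ vanishes on $\Pi$, it belongs to $\Lambda^2\Pi^\perp=\Lambda^2V_0\oplus(\Pi\wedge\Pi^\perp)$. Let $U$ be its component in $\Lambda^2V_0$. Both $T$ and the elements of $\Pi\wedge\Pi^\perp$ map $\Pi^\perp$ into $\Pi$. So $U$ and $N$ induce the same endomorphism of $\Pi^\perp/\Pi\cong V_0$, and $U$ is nilpotent. We check the hypotheses of Proposition \ref{prop.criterion} for
\[
\lier=\BR U+(\Pi\wedge\Pi^\perp),
\]
which contains $R$.
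\begin{itemize}
\item The elements of $\lier$ map $V$ into $\Pi^\perp$, are nilpotent on $\Pi^\perp/\Pi$, and vanish on $\Pi$. They are therefore nilpotent elements of $\liep$.
\item Any element of $\lieg$ preserving $\Pi$ normalizes $\Pi\wedge\Pi^\perp$. So $\lier$ is a subalgebra, and the triple, which commutes with $U$, normalizes it.
\item On $\lier$, the operator $\ad H$ acts by $1$ on $e_0\wedge V_0$, by $-1$ on $w\wedge V_0$, and by $0$ on $U$ and $e_0\wedge w$.
\end{itemize}
It follows that $T\in\lies$ and that all functions of negative weight vanish at $b_0$.

Take a non-isotropic $u\in V_0$. The operator $\widehat{w\wedge u}$ lowers weights by $1$, and $\cF$ has no positive weight, so $w\wedge u\in\lies$. By Lemma \ref{lem.s}, the nilpotent element
\[
N'=[T,w\wedge u]=e_0\wedge u
\]
belongs to $\lies\cap\liep$. As $N'u=\langle u,u\rangle e_0$ and $N'f=-u$, it falls under case (I), with $u/\langle u,u\rangle$ in place of $w$. Hence every $F\in\cF$ vanishes at $b_0$. This proves Proposition \ref{prop.vanishing} and Theorem \ref{thm.smooth}. \qed

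\section{The analytic setting: proof of Theorem \ref{thm.analytic}}\label{sec.analytic}

Let $N$ again be the nilpotent part of $A$. If $e_0\notin\im N$, Lemma \ref{lem.linear} shows that $X$ is analytically linearizable and analytically conjugate to $X_h$.

If $e_0\in\im N$, then $\kappa$ vanishes to infinite order at $b_0$, by Lemma \ref{lem.s} and Proposition \ref{prop.vanishing}. It represents an analytic section of a vector bundle over the connected manifold $M$, so $\kappa\equiv0$ and $(M,g)$ is conformally flat.

To obtain the conjugacy in this case, take a local diffeomorphism $\psi:(B,b_0)\to(G,1)$ with $\psi^*\omega_G=\omega$. It sends each $\hat Z$ to the left-invariant field defined by $Z$. In particular $\psi(\exp(b_0,Z))=e^Z$, so $\psi$ is analytic, and it descends to an analytic local diffeomorphism $(M,x_0)\to(\Ein^{p,q},o)$. By (\ref{eq.flow}),
\[
\psi\big(\phi_X^t(\exp(b_0,Z))\big)=\psi\big(\exp(b_0h^t,Z)\big)=h^te^Z
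\]
for small $t$ and $Z$. Thus $\psi\circ\phi_X^t=h^t\psi$ near $b_0$, and the induced map conjugates $X$ to $X_h$. \qed

\end{document}
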